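\documentclass[12pt, letterpaper, leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\gp}{\mathrm{gp}}
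\newcommand{\gms}{\mathrm{gms}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Cone}{Cone}

\title{Good moduli spaces of horospherical stacks via Borel charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Monahan's criteria for a map of \textit{stacky coloured fans} to induce a \textit{good moduli space morphism} of horospherical stacks. The proof compares weights on the Borel-invariant affine charts of Luna--Vust theory. It uses neither the local structure theorem nor any result on toric stacks. We also deduce the criteria for isomorphisms and for the existence of a good moduli space which is a variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Toric varieties and flag varieties are both instances of horospherical varieties, which the theory of Luna and Vust classifies by coloured fans \cite{LV,Knop}. A horospherical stack is the quotient stack of such a variety by a closed group of equivariant automorphisms. Javanpeykar, Langlois, and Terpereau studied the structure of these stacks in \cite{JLT}. Monahan \cite{Mon} then encoded them by stacky coloured fans, extending the dictionary of Geraschenko and Satriano for toric stacks \cite{GS}.

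The main theorem in this dictionary, \cite[Theorem 7.5]{Mon}, decides which maps of stacky coloured fans induce good moduli space morphisms in the sense of Alper \cite{Alper}. The only proof that we know is the original one, which goes through nine intermediate lemmas and propositions in \cite[Sections 8 and 9]{Mon}. After an analysis of the colours, it uses the local structure theorem to pass to affine varieties under a Levi subgroup. It then follows \cite[Section 6]{GS} in factoring the map into several special maps, which are treated separately.

In this paper we prove the theorem without changing the group and without factoring the map. There are three steps:
\begin{itemize}[leftmargin=2.5em]
\item We describe the Borel-invariant affine chart of an orbit. Its coordinate ring is graded by the lattice points of the dual cone, and the graded pieces depend only on the weight and on the unused colours; see Lemma \ref{lem:charts}.
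\item One base change turns the problem into a question about a classical good quotient. Since good quotients separate closed invariant sets, charts must pull back to charts; see Lemmas \ref{lem:basechange} and \ref{lem:pullback}.
\item Comparing graded pieces leaves a single equality \eqref{eq:weights} between sets of lattice points, from which both directions of the theorem are read off.
\end{itemize}

\subsection*{Summary of results}

Consider a map $(\Phi,\phi):(\Sigma_1^c,\beta_1)\to(\Sigma_2^c,\beta_2)$ of stacky coloured fans, where $\beta_i:N_i\to L_i$, and let $\calC_\Phi$ be its set of dominantly mapped colours. These terms are recalled in Section \ref{sec:notation}.

\begin{theorem*}[Theorem \ref{thm:gms}]
The induced morphism of horospherical stacks is a good moduli space morphism exactly when both of the following hold.
\begin{enumerate}
\item The preimage of every $(\sigma_2,\calF_2)\in\Sigma_2^c$ is generated by one coloured cone $(\sigma_1,\calF_1)$, with $\Phi(\sigma_1)=\sigma_2$ and $\calF_1=\calF_2\cup\calC_\Phi$.
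\item If $\tau$ is the preimage of the zero cone, then $\beta_1(\tau)$ is a linear subspace, and $\phi$ is the quotient of $L_1$ by the lattice points of this subspace.
\end{enumerate}
\end{theorem*}

From this theorem and its proof we also obtain the isomorphism criteria \cite[Theorem 4.12]{Mon} and the description of the good moduli space of a horospherical stack \cite[Corollary 7.9]{Mon}; see Theorem \ref{thm:iso} and Corollary \ref{cor:gms}. Our inputs are the basic facts of Luna--Vust theory listed in Section \ref{sec:notation} and the general facts on quotients in Remark \ref{rmk:good}. No result of \cite{Mon} or \cite{GS} is used.

\subsection*{Comments on earlier work}

The three statements are due to Monahan, and their toric models are \cite[Theorem 6.3, Theorem B.3, Corollary 6.5]{GS}. Fan-theoretic criteria for good quotients of toric varieties by subtori go back to \cite{Swi} and \cite[Section 3]{AH}.

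Several of our ingredients also have precedents. For affine varieties, the grading in Lemma \ref{lem:charts}(1) is that of Vinberg and Popov \cite{VP}. The minimality in Lemma \ref{lem:charts}(2) is a version of a known property of spherical varieties; see \cite[Section 2.2]{Brion} and \cite[Section 2.2]{Perrin}. Both \cite{GS} and \cite{Mon} work smooth-locally on the target, and both compare weights when the target is an affine variety (\cite[Lemma 6.10]{GS}, \cite[Lemma 9.1]{Mon}). The separation property of good moduli spaces is applied to closed $G$-orbits in \cite[Section 9.2]{Mon}. The savings here come from applying separation to Borel-invariant sets, which treats orbits and colours together, and from comparing weights directly for a stacky target.

\section{Notation for horospherical varieties and stacks}\label{sec:notation}

We work over an algebraically closed field $k$ of characteristic $0$, and varieties are irreducible and separated. The conventions are those of \cite{Mon}, except that a map of lattices and its $\R$-linear extension share a symbol. If $\tau$ is a rational polyhedral cone, not necessarily strongly convex, then $\tau^\gp$ is the group of lattice points in its span.

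\subsection{Horospherical varieties}

A reference for this subsection is \cite[Section 2]{Pas}. Let $G$ be a connected reductive group with opposite Borel subgroups $B=TU$ and $B^-=TU^-$ and simple roots $S$. A closed subgroup $H\supseteq U$ is called \emph{horospherical}. Its normalizer is the parabolic subgroup $P=TH$, whose Levi subgroup has a set of simple roots $I\subseteq S$. The elements of $\calC:=S\setminus I$ are the \emph{colours}. The quotient $T_N:=P/H$ is a torus, with one-parameter subgroup lattice $N$ and character lattice
\[
M:=N^\vee\subseteq\frakX(P)\subseteq\frakX(B)=\frakX(T).
\]
Conversely, if $I\subseteq S$ and $M\subseteq\frakX(T)$ is a sublattice orthogonal to the coroots of $I$, then $(I,M)$ comes from a unique $H$, namely the common kernel of $M$ in $P$.

A \emph{$G/H$-horospherical variety} is a normal $G$-variety $X$ containing $G/H$ as an open orbit. The action $pH\cdot gH=gpH$ of $T_N$ extends to $X$ and commutes with $G$. A function $h$ has \emph{weight} $m\in M$ if $h(t\cdot x)=m(t)h(x)$ for all $t\in T_N$. Since $U^-P$ is open in $G$, the formula
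\[
\chi^m(upH):=m(p)\qquad(u\in U^-,\ p\in P)
\]
defines the only $U^-$-fixed rational function of weight $m$, up to scalars. It is a $B^-$-eigenfunction.

There are finitely many $B^-$-invariant prime divisors $D\subseteq X$, and each gives a point $u_D\in N$ by $\langle m,u_D\rangle=\operatorname{ord}_D(\chi^m)$. Those which are not $G$-invariant are the \emph{colour divisors} $D_\alpha$ for $\alpha\in\calC$. Here $D_\alpha$ is the closure of $E_\alpha/H$, where $E_\alpha:=\ol{B^-r_\alpha B}\subseteq G$ and $r_\alpha$ is the simple reflection. The $E_\alpha$ for $\alpha\in S$ are distinct prime divisors of $G$. If $\alpha\in\calC$, then $E_\alpha P=E_\alpha$, and $u_\alpha:=u_{D_\alpha}$ is the restriction of the coroot $\alpha^\vee$ to $M$.

\subsection{Coloured fans and charts}

A \emph{coloured cone} $\sigma^c=(\sigma,\calF)$ consists of a strongly convex rational polyhedral cone $\sigma\subseteq N_\R$ and a set $\calF\subseteq\calC$ with $u_\alpha\in\sigma\setminus\{0\}$ for $\alpha\in\calF$. Its \emph{faces} are the pairs $(\rho,\{\alpha\in\calF:u_\alpha\in\rho\})$ with $\rho$ a face of $\sigma$. A \emph{coloured fan} $\Sigma^c$ is a finite set of coloured cones, closed under faces, whose relative interiors are pairwise disjoint. Any two members then meet in a common face. We write $|\Sigma|$ for the support, and we say that $\sigma^c$ \emph{generates} the coloured fan of its faces.

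For a $G$-orbit $\calO\subseteq X$, define
\[
\sigma:=\Cone(u_D:D\supseteq\calO),\qquad
\calF:=\{\alpha\in\calC:D_\alpha\supseteq\calO\},\qquad
V:=X\setminus\bigcup_{D\not\supseteq\calO}D,
\]
where $D$ runs over the $B^-$-invariant prime divisors. We call $V$ the \emph{chart} of $\calO$, or of $\sigma^c=(\sigma,\calF)$. We use two facts from \cite[Theorem 2.1, Lemma 3.2, Theorem 3.3]{Knop}.
\begin{enumerate}[leftmargin=1.8cm,label=(LV\arabic*)]
\item\label{LV1} The map $\calO\mapsto\sigma^c$ is a bijection from the $G$-orbits of $X$ onto a coloured fan. Each nonempty coloured fan $\Sigma^c$ arises from a unique $G/H$-horospherical variety $X_{\Sigma^c}$.
\item\label{LV2} The chart $V$ is affine, and $V\cap\calO$ is one $B^-$-orbit. The open set $X_{\sigma^c}:=G\cdot V$ has $\calO$ as its only closed orbit, and its coloured fan is generated by $\sigma^c$.
\end{enumerate}
In particular, the $G$-translates of the charts cover $X$. A $G$-invariant divisor which misses $V$ also misses $G\cdot V$, so
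\[
V=X_{\sigma^c}\setminus\bigcup_{\alpha\in J}D_\alpha,\qquad\text{where } J:=\calC\setminus\calF.
\]
The connected group $T_N$ preserves each of the finitely many $G$-orbits and $B^-$-invariant prime divisors. Hence $V$ is $B^-\times T_N$-invariant.

\subsection{Maps of coloured fans}\label{subsec:maps}

Let $H_1\subseteq H_2$ be horospherical subgroups, and attach subscripts to all the notation above. Then $M_2\subseteq M_1$ and $\calC_2\subseteq\calC_1$. The dual map $\Phi:N_1\to N_2$ is the \emph{map of coloured lattices}, and $\calC_\Phi:=\calC_1\setminus\calC_2$ is its set of \emph{dominantly mapped} colours. It sends $u_\alpha$ to $u_\alpha$ for $\alpha\in\calC_2$, and to $0$ for $\alpha\in\calC_\Phi$. We write $t\mapsto\bar t$ for the surjection $T_{N_1}\to T_{N_2}$.

We say that $\sigma_1^c$ \emph{maps into} $\sigma_2^c$ if $\Phi(\sigma_1)\subseteq\sigma_2$ and $\calF_1\subseteq\calF_2\cup\calC_\Phi$. The map $\Phi$ is \emph{compatible} with $\Sigma_1^c$ and $\Sigma_2^c$ if each member of $\Sigma_1^c$ maps into a member of $\Sigma_2^c$. Our third fact is \cite[Theorem 4.1]{Knop}.
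\begin{enumerate}[leftmargin=1.8cm,label=(LV\arabic*),start=3]
\item\label{LV3} The projection $G/H_1\to G/H_2$ extends to a morphism $f:X_{\Sigma_1^c}\to X_{\Sigma_2^c}$ exactly when $\Phi$ is compatible with $\Sigma_1^c$ and $\Sigma_2^c$.
\end{enumerate}
In this case $f$ is $G$-equivariant and $f(t\cdot x)=\bar t\cdot f(x)$. For $\sigma_2^c\in\Sigma_2^c$, let $\Phi^{-1}(\sigma_2^c)$ be the set of members of $\Sigma_1^c$ which map into $\sigma_2^c$. Applying \ref{LV3} to single coloured cones shows that this is the coloured fan of $f^{-1}(X_{\sigma_2^c})$. Its support is $|\Sigma_1|\cap\Phi^{-1}(\sigma_2)$. Indeed, if $\rho_1^c$ maps into $\rho_2^c\in\Sigma_2^c$ and a relative interior point of $\rho_1$ lands in $\sigma_2$, then $\rho_1^c$ maps into the common face of $\rho_2^c$ and $\sigma_2^c$.

\subsection{Horospherical stacks}\label{subsec:stacks}

A \emph{stacky coloured fan} $(\Sigma^c,\beta)$ consists of a nonempty coloured fan on $N$ and a map of lattices $\beta:N\to L$ whose cokernel is finite. We identify $L^\vee$ with its image $\Lambda\subseteq M$. Let $K\subseteq T_N$ and $\ol K\subseteq P$ be the common kernels of $\Lambda$, so that $\frakX(K)=M/\Lambda$. The associated \emph{horospherical stack} is $\calX_{\Sigma^c,\beta}:=[X_{\Sigma^c}/K]$. It has the open orbit $G/\ol K$, whose lattice is $L$ and whose set of colours is $\calC$.

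A \emph{map of stacky coloured fans} $(\Phi,\phi):(\Sigma_1^c,\beta_1)\to(\Sigma_2^c,\beta_2)$ consists of a map of coloured lattices $\Phi$, compatible with $\Sigma_1^c$ and $\Sigma_2^c$, and a linear map $\phi:L_1\to L_2$ with $\phi\circ\beta_1=\beta_2\circ\Phi$. Thus the duals of $\Phi$, $\phi$, and $\beta_i$ are inclusions of sublattices of $\frakX(T)$:
\[
M_2\subseteq M_1,\qquad \Lambda_2\subseteq\Lambda_1,\qquad \Lambda_i\subseteq M_i.
\]
Writing $X_i:=X_{\Sigma_i^c}$ and $\calX_i:=[X_i/K_i]$, the morphism $f:X_1\to X_2$ descends to a morphism $\pi:\calX_1\to\calX_2$. We keep this notation for the rest of the paper.

\section{Good moduli spaces and isomorphisms}

In this section we state the two theorems, which are proved in Sections \ref{sec:gmsproof} and \ref{sec:isoproof}, and we derive the corollary.

\subsection{Good moduli space morphisms}

\begin{definition}[Good moduli space morphism; \cite{Alper}]
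Let $\pi:\calX\to\calY$ be a quasi-compact, quasi-separated morphism of algebraic stacks. It is \emph{cohomologically affine} if $\pi_*$ is exact on quasicoherent sheaves. It is a \emph{good moduli space morphism} if, in addition, $\mathscr O_\calY\to\pi_*\mathscr O_\calX$ is an isomorphism.
\end{definition}

\begin{remark}[Good quotients]\label{rmk:good}
By \cite[Section 3]{Alper}, cohomological affineness is stable under composition and under base change along affine morphisms, and it descends along smooth covers. Affine morphisms are cohomologically affine, and the converse holds for schemes by Serre's criterion.

Let a diagonalizable group $K$ act on a scheme $Y$ of finite type, and let $q:Y\to X$ be an invariant morphism to a variety. The map $Y\to[Y/K]$ is affine, and taking $K$-invariants is exact. So $[Y/K]\to X$ is a good moduli space morphism exactly when $q$ is a \emph{good quotient}, i.e.\ $q$ is affine and $\mathscr O_X=(q_*\mathscr O_Y)^K$. A good quotient is a surjective categorical quotient. It sends closed invariant sets to closed sets, and disjoint ones to disjoint sets; see \cite[Theorem 4.16]{Alper}.
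\end{remark}

\begin{definition}[Unstable cone; {\cite[Definition 6.2]{GS}}]
Given $(\Sigma^c,\beta)$, a member $\tau^c\in\Sigma^c$ is \emph{unstable} if $\beta(\tau)$ is a linear subspace, or equivalently if $\Lambda\cap\tau^\vee=\Lambda\cap\tau^\perp$.
\end{definition}

\begin{theorem}[GMS criteria; {\cite[Theorem 7.5]{Mon}}]\label{thm:gms}
The morphism $\pi$ induced by a map of stacky coloured fans $(\Phi,\phi)$ is a good moduli space morphism if and only if:
\begin{enumerate}[leftmargin=2.2cm,label=\textup{(GMS\arabic*)}]
\item\label{G1} for every $\sigma_2^c\in\Sigma_2^c$, some $\sigma_1^c\in\Sigma_1^c$ generates $\Phi^{-1}(\sigma_2^c)$ and satisfies $\calF_1=\calF_2\cup\calC_\Phi$ and $\Phi(\sigma_1)=\sigma_2$;
\item\label{G2} the generator $\tau^c$ of $\Phi^{-1}(0,\varnothing)$ is unstable;
\item\label{G3} $\phi(L_1)=L_2$; and
\item\label{G4} $\ker(\phi)=\beta_1(\tau)^\gp$.
\end{enumerate}
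\end{theorem}

\subsection{Isomorphisms}

\begin{theorem}[Isomorphism criteria; {\cite[Theorem 4.12]{Mon}}]\label{thm:iso}
The morphism $\pi$ induced by a map of stacky coloured fans $(\Phi,\phi)$ is an isomorphism if and only if:
\begin{enumerate}[leftmargin=2.2cm,label=\textup{(Iso\arabic*)}]
\item\label{I1} $\phi$ is bijective and $\calC_1=\calC_2$;
\item\label{I2} for every $\sigma_2^c\in\Sigma_2^c$, some $\sigma_1^c\in\Sigma_1^c$ with $\calF_1=\calF_2$ generates $\Phi^{-1}(\sigma_2^c)$; and
\item\label{I3} for every such pair, $\Phi$ maps $\sigma_1\cap N_1$ bijectively onto $\sigma_2\cap N_2$.
\end{enumerate}
\end{theorem}

\subsection{Good moduli space of a horospherical stack}

\begin{notation}[GMS coloured fan]\label{not:gms}
Assume that $(\Sigma^c,\beta)$ has a unique maximal unstable coloured cone $\tau^c=(\tau,\calF_\tau)$. Let $\phi$ be the projection of $L$ onto $L_\gms:=L/\beta(\tau)^\gp$, and put $\Phi:=\phi\circ\beta$. The dual lattice $\Lambda\cap\tau^\perp$ of $L_\gms$ is orthogonal to the coroots of $I\cup\calF_\tau$. This pair therefore defines a horospherical subgroup containing $H$, and $\Phi$ is a map of coloured lattices with $\calC_\Phi=\calF_\tau$. Let $\Sigma_\gms^c$ consist of the coloured cones $(\sigma',\calF')$ on $L_\gms$ for which some $(\sigma,\calF)\in\Sigma^c$ satisfies
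\[
\sigma=|\Sigma|\cap\Phi^{-1}(\sigma'),\qquad \Phi(\sigma)=\sigma',\qquad \calF=\calF'\cup\calC_\Phi.
\]
This is a coloured fan, possibly empty. It is closed under faces, because a face $\rho'$ of $\sigma'$ comes from the face $\sigma\cap\Phi^{-1}(\rho')$ of $\sigma$. If the relative interiors of two members meet, then each of the two corresponding cones of $\Sigma^c$ contains a relative interior point of the other, so they are equal.
\end{notation}

\begin{remark}[Meaning of the preimage]
This is \cite[Notation 7.8]{Mon}, with the preimage read as a subset of $|\Sigma|$. That reading is needed to obtain a fan. For example, take the positive orthant in $\Z^4$ with no colours, and let $\beta$ send $e_1,\dots,e_4$ to $(1,0,1)$, $(0,1,1)$, $(-1,0,1)$, $(0,-1,1)$. The cones mapping into $\beta(\Cone(e_1,e_3))$ are just the faces of $\Cone(e_1,e_3)$, but this diagonal is not a face of the image of the orthant.
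\end{remark}

\begin{corollary}[GMS of a horospherical stack; {\cite[Corollary 7.9]{Mon}}]\label{cor:gms}
The stack $\calX_{\Sigma^c,\beta}$ admits a good moduli space morphism to a variety if and only if $\Sigma^c$ has a unique maximal unstable coloured cone and the map $\Phi$ of Notation \ref{not:gms} is compatible with $\Sigma^c$ and $\Sigma_\gms^c$. In that case, $(\Phi,\phi)$ induces the good moduli space morphism $\calX_{\Sigma^c,\beta}\to X_{\Sigma_\gms^c}$.
\end{corollary}

\begin{proof}
If the two conditions hold, then $(\Phi,\phi):(\Sigma^c,\beta)\to(\Sigma_\gms^c,\mathrm{id})$ satisfies \ref{G1} and \ref{G3} by construction. The generator $\rho^c$ of $\Phi^{-1}(0,\varnothing)$ contains $\tau^c$, and $\beta(\rho)$ lies in $\ker(\phi)_\R=\beta(\tau)$. So $\beta(\rho)=\beta(\tau)$, which gives \ref{G2} and \ref{G4}. Now apply Theorem \ref{thm:gms}.

Conversely, let $p:X_{\Sigma^c}\to X'$ be a good quotient by $K$, with $X'$ a variety. Then $X'$ is normal, since invariant rings of normal domains are normal. The $G$-action descends to $X'$, because $\mathrm{id}_G\times p$ is a good, hence categorical, quotient. The image of $G/H$ is a dense orbit $G/H'$ with $H'\supseteq\ol K$. Thus $X'$ is horospherical, and by \ref{LV3} the morphism $\calX_{\Sigma^c,\beta}\to X'$ is induced by a map $(\Psi,\psi):(\Sigma^c,\beta)\to((\Sigma')^c,\mathrm{id})$. This map satisfies \ref{G1}--\ref{G4}.

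The image under $\Psi$ of an unstable cone is a linear subspace of a strongly convex cone, so it is zero. By \ref{G2}, the generator $\tau^c$ of $\Psi^{-1}(0,\varnothing)$ is therefore the unique maximal unstable coloured cone. Now \ref{G3} and \ref{G4} identify $(\Psi,\psi)$ with $(\Phi,\phi)$, and \ref{G1} gives $\calC_\Psi=\calF_\tau$. Finally, \ref{G1} and the description of supports in Section \ref{subsec:maps} give $(\Sigma')^c\subseteq\Sigma_\gms^c$. Hence $\Phi$ is compatible with $\Sigma^c$ and $\Sigma_\gms^c$.
\end{proof}

\section{Proof of Theorem \ref{thm:gms}}\label{sec:gmsproof}

\subsection{Charts}

For $J\subseteq S$ and $m\in\frakX(B)$, put
\[
G_J:=G\setminus\bigcup_{\alpha\in J}E_\alpha,\qquad
R_J(m):=\{h\in k[G_J]:h(gb)=m(b)h(g)\text{ for all }g\in G_J,\ b\in B\}.
\]
These spaces do not depend on a horospherical subgroup, which is what allows us to compare the charts of two different varieties.

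\begin{lemma}[Structure of a chart]\label{lem:charts}
Let $\calO$ be a $G$-orbit in a $G/H$-horospherical variety $X$, with coloured cone $(\sigma,\calF)$ and chart $V$. Put $J:=\calC\setminus\calF$.
\begin{enumerate}
\item Inside $k(G)$, the decomposition of $k[V]$ into nonzero weight spaces is
\[
k[V]=\bigoplus_{m\in\sigma^\vee\cap M}R_J(m).
\]
\item Every $B^-\times T_N$-invariant open set $W\subseteq X$ which meets $\calO$ contains $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero rational representation of a unipotent group has a nonzero fixed vector. Writing $k[V]_m$ for the weight space of $m\in M$, it follows that
\begin{equation}\label{eq:fixed}
\text{every nonzero $U^-$-submodule of $k[V]_m$ contains $\chi^m$.}
\end{equation}

(1) By \eqref{eq:fixed}, $k[V]_m\neq0$ exactly when $\chi^m$ is regular on $V$. As $V$ is normal, this means that $\langle m,u_D\rangle\geq0$ for every $B^-$-invariant prime divisor $D\supseteq\calO$, i.e.\ that $m\in\sigma^\vee$. Fix such an $m$. We have $V\cap G/H=G_J/H$, so $k[V]_m\subseteq R_J(m)$.

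Conversely, let $0\neq h\in R_J(m)$. For $g\in G_J$, the function $p\mapsto m(p)^{-1}h(gp)$ is regular on the complete variety $P/B$, so it is constant. Thus $h$ is a regular function of weight $m$ on $G_J/H$, and $h/\chi^m\in k(G/P)$. It remains to rule out a pole of $h$ along a $G$-invariant prime divisor $D$ meeting $V$. Since $X$ is normal and $G/P$ is complete, the rational map $X\dashrightarrow G/P$ is defined at the generic point of $D$. By equivariance, $D$ dominates $G/P$. Hence $\operatorname{ord}_D(h/\chi^m)=0$, and so $\operatorname{ord}_D(h)=\langle m,u_D\rangle\geq0$.

(2) By \ref{LV2}, $V\cap\calO$ is a dense $B^-$-orbit in $\calO$, so it lies in $W$. Therefore $V\cap\calO$ and $V\setminus W$ are disjoint closed $B^-\times T_N$-invariant subsets of the affine variety $V$. Their ideals are graded $U^-$-submodules with sum $k[V]$. One of them has a nonzero part of weight $0$, so it contains $\chi^0=1$ by \eqref{eq:fixed}. Since $V\cap\calO$ is nonempty, $V\setminus W$ is empty.
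\end{proof}

\begin{example}
Take $G=SL_2$ and $H=U$, so that $M=\Z$ and $\calC=\{\alpha\}$. If $x,y$ are the entries of the first column, then $E_\alpha=\{x=0\}$ and $\chi^m=x^m$. The space $R_\varnothing(m)$ consists of the forms of degree $m$ in $x,y$, while $R_{\{\alpha\}}(m)=x^mk[y/x]$. So $(\R_{\geq0},\{\alpha\})$ gives the ring $k[x,y]$ of the plane, and $(\R_{\geq0},\varnothing)$ gives the ring $k[x,y/x]$ of a chart of its blow-up.
\end{example}

\subsection{Reduction to a good quotient}

We return to the map $(\Phi,\phi)$. Let $K_1$ act on $X_1\times K_2$ by $t\cdot(x,s):=(t\cdot x,s\bar t^{-1})$, and let $G$ act on the first factor. These actions commute, and
\[
q:X_1\times K_2\to X_2,\qquad q(x,s):=s\cdot f(x)
\]
is $K_1$-invariant and $G$-equivariant.

\begin{lemma}[Base change]\label{lem:basechange}
The morphism $\pi$ is a good moduli space morphism if and only if $q$ is a good quotient by $K_1$. It is an isomorphism if and only if $q$ is a $K_1$-torsor.
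\end{lemma}

\begin{proof}
The $K_2$-torsor $X_2\to\calX_2$ is an affine smooth cover. Its pullback to $X_1$ is trivialized by $f$, so the base change of $\pi$ along it is the morphism $[(X_1\times K_2)/K_1]\to X_2$ induced by $q$. Both properties of $\pi$ can be tested on this base change, by Remark \ref{rmk:good} and because pushforward commutes with flat base change.
\end{proof}

For $\sigma_i^c\in\Sigma_i^c$, let $\calO_i$ be the orbit, $V_i$ the chart, and $J_i:=\calC_i\setminus\calF_i$. The colour condition $\calF_1=\calF_2\cup\calC_\Phi$ in \ref{G1} says precisely that $J_1=J_2$.

\begin{lemma}[Preimage of a chart]\label{lem:pullback}
Let $\sigma_2^c\in\Sigma_2^c$.
\begin{enumerate}
\item For $\sigma_1^c\in\Sigma_1^c$, we have $f^{-1}(V_2)=V_1$ if and only if $\sigma_1^c$ generates $\Phi^{-1}(\sigma_2^c)$ and $J_1=J_2$.
\item If $q$ is a good quotient, then $f^{-1}(V_2)=V_1$ for some $\sigma_1^c\in\Sigma_1^c$.
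\end{enumerate}
\end{lemma}

\begin{proof}
Put $W:=f^{-1}(V_2)$. This is a $B^-\times T_{N_1}$-invariant open set with
\[
G\cdot W=f^{-1}(X_{\sigma_2^c}),\qquad W\cap G/H_1=G_{J_2}/H_1.
\]

(1) The two conditions say that $G\cdot W=X_{\sigma_1^c}$ and $W\cap G/H_1=G_{J_1}/H_1$. They certainly hold if $W=V_1$. Conversely, they imply that $W$ lies in $X_{\sigma_1^c}$ and misses $D_\alpha$ for $\alpha\in J_1$, so $W\subseteq V_1$. They also imply that $W$ meets $\calO_1$, so $W\supseteq V_1$ by Lemma \ref{lem:charts}(2).

(2) The fibre of $q$ over a point of $\calO_2$ is nonempty and closed, so it contains a closed orbit $K_1\cdot(x,s)$. Let $V_1$ be the chart of $\calO_1:=G\cdot x$. After translating by $G$, we may assume that $x\in V_1$. Since $f(\calO_1)=\calO_2$, the set $W$ meets $\calO_1$, so $W\supseteq V_1$ by Lemma \ref{lem:charts}(2).

The closed $K_1$-invariant set $Z:=(X_1\setminus V_1)\times K_2$ is disjoint from $K_1\cdot(x,s)$. Hence $X_2\setminus q(Z)$ is open and contains the point $q(x,s)\in\calO_2$. It is invariant under $B^-$, and also under $T_{N_2}$ because $T_{N_1}\to T_{N_2}$ is surjective. By Lemma \ref{lem:charts}(2) it contains $V_2$. As $q(Z)\supseteq f(X_1\setminus V_1)$, we conclude that $W\subseteq V_1$.
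\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:gms}]
By Lemmas \ref{lem:basechange} and \ref{lem:pullback}, either side of the equivalence implies that every chart $V_2$ of $X_2$ pulls back to a chart $V_1$ of $X_1$. So we assume this. By Lemma \ref{lem:pullback}(1), we then have $J_1=J_2=:J$ for each such pair, and all that remains of \ref{G1} is the condition $\Phi(\sigma_1)=\sigma_2$.

We first restate the other three conditions. Since $\Phi(\tau)=0$, there are inclusions
\[
\Lambda_2\subseteq\Lambda_1\cap\tau^\perp\subseteq\Lambda_1\cap\tau^\vee.
\]
The second is an equality exactly when \ref{G2} holds. The first is dual to the map of lattices $L_1/\beta_1(\tau)^\gp\to L_2$, so it is an equality exactly when \ref{G3} and \ref{G4} hold. Therefore \ref{G1}--\ref{G4} amount to
\begin{equation}\label{eq:short}
\Lambda_1\cap\tau^\vee=\Lambda_2,\qquad\text{and}\qquad\Phi(\sigma_1)=\sigma_2\ \text{ for all }\sigma_2^c\in\Sigma_2^c.
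\end{equation}

Next we restate the condition on $\pi$. Each $q^{-1}(V_2)=V_1\times K_2$ is affine, and the $G$-translates of the charts $V_2$ cover $X_2$. So $q$ is a good quotient exactly when all the maps
\[
q^*:k[V_2]\to(k[V_1]\otimes k[K_2])^{K_1}
\]
are bijective. The ring $k[K_2]$ has a basis of characters $\bar m=m+\Lambda_2$ with $m\in M_2$. If $0\neq h\in k[V_1]$ has weight $m'$, then $K_1$ acts on $h\otimes\bar m$ with weight $m'-m$, so $h\otimes\bar m$ is invariant exactly when $m'\in m+\Lambda_1$. If $h\in k[V_2]$ has its weight in $m+\Lambda_2$, then $q^*h=h\otimes\bar m$. By Lemma \ref{lem:charts}(1), $q^*$ is therefore the direct sum over $\bar m\in M_2/\Lambda_2$ of the inclusions
\[
\bigoplus_{m'\in(m+\Lambda_2)\cap\sigma_2^\vee}R_J(m')\ \subseteq\ \bigoplus_{m'\in(m+\Lambda_1)\cap\sigma_1^\vee}R_J(m').
\]
All the summands are nonzero. By Lemma \ref{lem:basechange}, $\pi$ is thus a good moduli space morphism if and only if
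\begin{equation}\label{eq:weights}
(m+\Lambda_2)\cap\sigma_2^\vee=(m+\Lambda_1)\cap\sigma_1^\vee\qquad\text{for all }m\in M_2\text{ and }\sigma_2^c\in\Sigma_2^c.
\end{equation}

Suppose that \eqref{eq:weights} holds. Taking $m=0$ and $\sigma_2=0$ gives $\Lambda_2=\Lambda_1\cap\tau^\vee$. For arbitrary $m$ and $\sigma_2$, the point $m$ lies in the left side exactly when $m\in\sigma_2^\vee$, and in the right side exactly when $m\in\Phi(\sigma_1)^\vee$. So the rational cones $\sigma_2$ and $\Phi(\sigma_1)$ have the same dual, and \eqref{eq:short} follows.

Conversely, suppose that \eqref{eq:short} holds, and let $m+l\in\sigma_1^\vee$ with $m\in M_2$ and $l\in\Lambda_1$. Since $\tau\subseteq\sigma_1$ and $m$ vanishes on $\tau$, we get $l\in\Lambda_1\cap\tau^\vee=\Lambda_2$. Then $m+l$ lies in $M_2$ and is nonnegative on $\Phi(\sigma_1)=\sigma_2$. This proves \eqref{eq:weights}.
\end{proof}

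\section{Proof of Theorem \ref{thm:iso}}\label{sec:isoproof}

It only remains to decide when the good quotient $q$ is a torsor.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Either side of the equivalence implies that \ref{I1} holds and that $\pi$ is a good moduli space morphism. Indeed, an isomorphism is a good moduli space morphism, and it is injective on $G/\ol{K_1}$, so $\ol{K_1}=\ol{K_2}$, which is \ref{I1}. In the other direction, \ref{I1}--\ref{I3} give \ref{G1}--\ref{G4} with $\tau=0$. So we assume both statements. Then \ref{G1} gives \ref{I2} and $\Phi(\sigma_1)=\sigma_2$.

By Lemmas \ref{lem:basechange} and \ref{lem:pullback}, $\pi$ is an isomorphism exactly when each good quotient $q:V_1\times K_2\to V_2$ is a $K_1$-torsor. For a fixed $\sigma_2^c$, we show that this condition and \ref{I3} are both equivalent to
\begin{equation}\label{eq:free}
M_2+(\sigma_1^\perp\cap M_1)=M_1.
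\end{equation}

Since $\Phi(\sigma_1)=\sigma_2$, condition \ref{I3} says that $\Phi$ embeds $\sigma_1^\gp$ as a saturated sublattice of $N_2$. Dually, it says that $M_2$ surjects onto $(\sigma_1^\gp)^\vee=M_1/(\sigma_1^\perp\cap M_1)$, which is \eqref{eq:free}.

Suppose that \eqref{eq:free} holds, and put $A:=k[V_1\times K_2]$. For $m'\in\sigma_1^\perp\cap M_1$ and $m\in M_2$, the function $\chi^{m'}\otimes\bar m$ is a unit of $A$ on which $K_1$ acts with weight $m'-m$. So each $\lambda\in\frakX(K_1)$ is the weight of a unit $a_\lambda$. These units form a basis of $A$ over $A^{K_1}=k[V_2]$, so $q$ is faithfully flat over $V_2$. The map $A\otimes_{k[V_2]}A\to A\otimes k[K_1]$ given by the action sends the $A$-basis $1\otimes a_\lambda$ to the $A$-basis $a_\lambda\otimes\lambda$, so it is bijective. Hence $q$ is a torsor over $V_2$.

Suppose instead that \eqref{eq:free} fails. Then some $t\in T_{N_1}\setminus\{1\}$ is killed by every character in its left side. We have $\bar t=1$, and $t\in K_1$ because $\Lambda_1=\Lambda_2\subseteq M_2$. The weight spaces $k[V_1]_m$ with $m\in\sigma_1^\vee\setminus\sigma_1^\perp$ span a proper ideal of $k[V_1]$, and $t$ acts trivially on the quotient ring. So $t$ fixes a point $x\in V_1$, and hence it fixes $(x,1)\in V_1\times K_2$. Therefore $q$ is not a torsor over $V_2$.
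\end{proof}

\begin{thebibliography}{Mon23}
\small

\bibitem[AH99]{AH}
A. A'Campo-Neuen and J. Hausen, \emph{Quotients of toric varieties by the action of a subtorus}, Tohoku Math. J. \textbf{51} (1999), 1--12.

\bibitem[Alp13]{Alper}
J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[Bri97]{Brion}
M. Brion, \emph{Vari\'et\'es sph\'eriques}, lecture notes, Grenoble, 1997.

\bibitem[GS15]{GS}
A. Geraschenko and M. Satriano, \emph{Toric stacks I: The theory of stacky fans}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1033--1071.

\bibitem[JLT19]{JLT}
A. Javanpeykar, K. Langlois, and R. Terpereau, \emph{Horospherical stacks}, M\"unster J. Math. \textbf{12} (2019), 1--29.

\bibitem[Kno91]{Knop}
F. Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, Madras, 1991, 225--249.

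\bibitem[LV83]{LV}
D. Luna and Th. Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem[Mon23]{Mon}
S. Monahan, \emph{Horospherical stacks and stacky coloured fans}, arXiv:2305.01571.

\bibitem[Pas08]{Pas}
B. Pasquier, \emph{Vari\'et\'es horosph\'eriques de Fano}, Bull. Soc. Math. France \textbf{136} (2008), 195--223.

\bibitem[Per18]{Perrin}
N. Perrin, \emph{Sanya lectures: geometry of spherical varieties}, Acta Math. Sin. (Engl. Ser.) \textbf{34} (2018), 371--416.

\bibitem[\'Swi99]{Swi}
J. \'Swi\k{e}cicka, \emph{Quotients of toric varieties by actions of subtori}, Colloq. Math. \textbf{82} (1999), 105--116.

\bibitem[VP72]{VP}
E. B. Vinberg and V. L. Popov, \emph{On a class of quasihomogeneous affine varieties}, Math. USSR-Izv. \textbf{6} (1972), 743--758.

\end{thebibliography}

\end{document}
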